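# Optimal Multipass Selection in Random-Order Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of $n$ items is read $p$ times in one random order, and an item whose rank is within $\Delta$ of the median is wanted. The memory required is shown to be $1+\Delta^{-1}(n/\Delta)^{1/(2^{p+1}-2)}$, up to a fixed power of $\log n$, for all $n$, $p$ and $\Delta$. For the exact median the exponents of $n$ are $1/2,\,1/6,\,1/14,\,1/30,\dots$. A deterministic comparison algorithm attains the bound, and the converse holds for all randomized algorithms. As an application, the number of passes needed with a given memory is found to within an additive constant.

## 1. INTRODUCTION AND SUMMARY

Order statistics must often be computed from data that can be scanned but not stored. We consider the version of this problem in which the data are in uniformly random order. An example is a long file of independent observations from an unknown continuous distribution, whose sample median is wanted. Passes can be exchanged for memory, and both can be exchanged for accuracy. This paper determines the rates of exchange.

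The problem goes back to Munro and Paterson (1980). They showed that in the worst order, $p$ passes need about $n^{1/p}$ memory cells. In random order they found that one pass needs about $\sqrt n$ cells and that about $n^{1/(2p)}$ suffice for $p$ passes. Guha and McGregor (2009) proved that $O(\log\log n)$ passes suffice with polylogarithmic memory, and Chakrabarti, Jayram and Pătraşcu (2008) proved that this order is necessary. Chakrabarti, Cormode and McGregor (2016) obtained a $p$-pass memory lower bound with exponent $1/((p-1)2^{p+1}+2)$.

For rank error $\Delta$ in one pass, Guha and McGregor (2009) gave a lower bound of order $\sqrt{n/(\Delta^3\log n)}$. McGregor and Valiant (2012) matched it at one end by achieving $\Delta=n^{1/3+o(1)}$ with very little memory. To my knowledge, the correct exponent has not been determined for any $p\ge2$, for either exact or approximate selection.

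Theorem 2.4 determines it for every $p$ and $\Delta$, improving both the upper and the lower bounds above. For the exact median in two passes, for instance, the bounds $n^{1/10}$ and $n^{1/4}$ are both replaced by $n^{1/6}$.

The plan is taken from Bartroff (2006), who studied sampling a Brownian motion in stages until it crosses a boundary. There each stage keeps a safety margin of a few standard deviations and leaves a problem of the same form, with size $x$ replaced by about $\sqrt{x\log x}$. The iterates of this map determine the number of stages, and an induction on stages shows that no efficient procedure runs ahead of them. Here a stage is a pass, and the map is $x\mapsto\sqrt x/s$, where $s$ is essentially the memory. The main task is to find a state whose form is preserved by a pass. It consists of an interval containing the target, together with estimates of how many items below the interval lie in each of several suffixes of the stream.

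Other ingredients are also borrowed. Narrowing an interval by sampling is used by Munro and Paterson and by Guha and McGregor. Continuing to narrow it as the pass nears its end is in the spirit of McGregor and Valiant. The earlier multipass lower bounds encode a tree of pointers by small and large padding items, as ours does. Lemma 2.5 is a form of round elimination (Miltersen et al., 1998; Sen and Venkatesh, 2008). No theorem from these papers is assumed below.

## 2. MULTIPASS SELECTORS

A *stream* is a uniformly random ordering of a set of $n\ge2$ distinct items, where $n$ is known. Every pass sees the same ordering. Write $\operatorname{rk}(v)$ for the rank of $v$, and adjoin sentinels $-\infty$ and $+\infty$ of ranks $0$ and $n+1$. Given integers $1\le k,\Delta\le n$, a *selector* succeeds if it outputs an item $v$ of the stream with $|\operatorname{rk}(v)-k|<\Delta$. Thus $\Delta=1$ is exact selection.

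A selector uses $S\ge1$ *bits* if it has at most $2^S$ memory states and its output is read from the final state. Its rules may depend arbitrarily on $n,k,p,\Delta$, the current pass and position, and a free random string. Let $S^*(n,p,\Delta)$ be the least number of bits with which a $p$-pass selector for $k=\lceil n/2\rceil$ succeeds with probability at least $2/3$ on every $n$-subset of $\{1,\dots,2n\}$.

The selectors we construct only compare items, so they work over any ordered universe. Their memory is measured in *words*, each holding one item or $O(\log n)$ bits.

Define the *critical functions*

$$
\sigma_p(n,\Delta)=\frac1\Delta\Big(\frac n\Delta\Big)^{1/\kappa},\qquad \kappa=2^{p+1}-2 .
$$

We abbreviate $\sigma_p(n,\Delta)$ to $\sigma$. The letters $c,C$ and all implied constants denote positive absolute constants, and $L=\lceil100\log n\rceil$.

Say that the item in position $x$ arrives at *time* $x/n$. For a time interval $B\subset(0,1]$ of length $|B|$ and a set $J$ of consecutive ranks, let $X(B,J)$ count the items that arrive in $B$ and have rank in $J$. Call the stream *regular* if, for all $B$ and $J$,

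$$
\big|X(B,J)-|B||J|\big|\le\sqrt{Ly}\qquad\text{whenever } y\ge\max(|B||J|,L). \tag{2.1}
$$

In a regular stream $X(B,J)\le 2y$ for every such $y$, and $X(B,J)>0$ if $|B||J|>L$.

**Lemma 2.1.** *The stream is regular with probability at least $1-n^{-5}$.*

Our selectors succeed on every regular stream, so the dependence between passes causes no difficulty. Theorems 2.3 and 2.4 are proved in the text, and the lemmas are proved in the Appendix.

### 2.1 A refining pass

Let $H=\max(2,\lceil\log_2n\rceil)$, and let $q$ be a power of $1/2$ with $2^{-H}\le q\le1/4$. Cut $(0,1]$ into blocks at the times

$$
2^{-H},\ 2^{-H+1},\ \dots,\ \tfrac14,\ \tfrac12,\ \tfrac34,\ \dots,\ 1-q ,
$$

where the distance to $1$ is halved at each cut after $1/2$. There are $m\le L$ blocks. Block $i$ has length $r_i$ and ends at time $\tau_i$. It is *early* if $\tau_i\le1/2$ and *late* otherwise. Give it the weight

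$$
w_i=\begin{cases}1/(4r_i)&\text{if it is early,}\\ 4r_i&\text{if it is late.}\end{cases}
$$

Then $w_1\ge n/4$, $w_m=4q$, the ratios $w_i/r_i$ are nonincreasing, and

$$
w_i/2\le w_{i+1}\le w_i,\qquad 2q\le\sqrt{r_iw_i}=\tfrac12\min(1,w_i). \tag{2.2}
$$

Let $c_i(v)$ be the number of items in block $i$ that are at most $v$. A *bracket of scale $\gamma$* consists of items or sentinels $a<b$ and numbers $T_1,\dots,T_m$, with $T_m=0$, such that

$$
\operatorname{rk}(a)<k<\operatorname{rk}(b),\qquad \operatorname{rk}(b)-\operatorname{rk}(a)\le12q\gamma, \tag{2.3}
$$

$$
\Big|T_i-\sum_{h>i}c_h(a)\Big|\le w_iL^3\sqrt\gamma\qquad(1\le i\le m). \tag{2.4}
$$

The pair $a=-\infty$, $b=+\infty$, with all $T_i=0$, is a bracket of every scale $\gamma\ge n/q$.

Put $\gamma_*=L^6/q^2$, and suppose that $\Gamma\ge\gamma\ge\gamma_*$. The following pass converts a bracket of scale $\Gamma$ into one of scale $\gamma$. It keeps increasing sets $P_i$ of *pivots* and nested intervals $[a_i,b_i]$, starting from $P_1=\{a,b\}$ and $[a_0,b_0]=[a,b]$. Its safety margins are

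$$
\varepsilon_i=w_i\big(2L^3\sqrt\Gamma+\gamma\big)\quad(i<m),\qquad \varepsilon_m=q\gamma .
$$

For $i=1,\dots,m$ it performs three steps.

1. **Count and collect.** While reading block $i$, compute and store $c_i(v)$ for every $v\in P_i$. If $i<m$, also collect the items of $(a_{i-1},b_{i-1})$ that arrive in the first $2L/(\gamma w_{i+1})$ time units of the block. Add them to $P_i$ to form $P_{i+1}$.

2. **Estimate.** For $v\in P_i\cap[a_{i-1},b_{i-1})$ and $l\le i$, let $v_l$ be the largest member of $P_l$ not exceeding $v$. With $A_i=\sum_{h\le i}c_h(a)$, set
$$
\hat c_h(v)=c_h(v_h)+r_h\sum_{l=h+1}^{i}\frac{c_l(v_l)-c_l(v_{l-1})}{r_l}\qquad(h\le i), \tag{2.5}
$$
$$
\hat R_i(v)=A_i+T_i+\frac1{\tau_i}\Big(\sum_{h\le i}\hat c_h(v)-A_i\Big). \tag{2.6}
$$

3. **Narrow.** Among the pivots in Step 2, let $a_i$ be the largest with $\hat R_i<k-\varepsilon_i$, or $a_{i-1}$ if there is none. Let $b_i$ be the smallest with $\hat R_i>k+\varepsilon_i$, or $b_{i-1}$ if there is none.

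The pass returns $a_m$, $b_m$ and the numbers $T_i'=\sum_{h>i}\hat c_h(a_m)$, using the estimates made after block $m$.

A pivot chosen late has not been compared with the earlier blocks. Formula (2.5) estimates the missing counts from an older, nearby pivot, so its error depends only on the distance between the two.

**Lemma 2.2.** *Let $K=1+L^3\sqrt\Gamma/\gamma$. On a regular stream, the pass returns a bracket of scale $\gamma$ and uses $O(L^3K)$ words. For every $i$, the interval $(a_{i-1},b_{i-1})$ contains the item of rank $k$, and it contains at most $8\gamma K$ items of block $i$.*

### 2.2 The selectors

Fix $q$ and $s\ge1$, and define the schedule

$$
\gamma_0=\max(n/q,\gamma_*),\qquad \gamma_j=\max\big(\sqrt{\gamma_{j-1}}/s,\ \gamma_*\big). \tag{2.7}
$$

The selector starts from the sentinel bracket, and in pass $j$ it refines the scale from $\gamma_{j-1}$ to $\gamma_j$. It stops after the first pass $j\ge1$ with $\gamma_j=\gamma_*$. On an irregular stream it gives up if it would exceed its memory budget.

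**Theorem 2.3.** *For all $n,k,p,\Delta$ there is a deterministic comparison-based selector that makes at most $p$ passes, uses $O((1+\sigma)\log^{19}n)$ words, and succeeds with probability at least $1-n^{-5}$. For exact selection, $O(n^{1/\kappa}\log^{10}n)$ words suffice.*

The powers of $\log n$ have not been optimized.

**Proof.** By Lemma 2.1 we may assume that the stream is regular. Take

$$
s=\max\big(1,\ q(nq)^{1/\kappa}\big).
$$

The map $x\mapsto\sqrt x/s$ replaces $s^2x$ by its square root, and

$$
s^2n/q=(s/q)^2\,nq\le(s/q)^{\kappa+2}=(s/q)^{2^{p+1}}.
$$

So $p$ iterations take $n/q$ to at most $q^{-2}$, and hence $\gamma_p=\gamma_*$. Each pass has $K\le2L^3s$ and, by Lemma 2.2, uses $O(L^6s)$ words.

Suppose first that $\Delta\ge96L^6$. Choose $q$ with $12L^6/\Delta\le q<24L^6/\Delta$. The ranks of the final endpoints differ by at most $12q\gamma_*\le\Delta\le n$. At least one endpoint is therefore an item, and it is a correct output. Since $1+1/\kappa\le3/2$, we have $s=O(1+L^9\sigma)$, which gives the memory bound.

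For exact selection take $q=1/4$, so that $s\le n^{1/\kappa}$. During each block $i$ of the last pass, also store every item in $(a_{i-1},b_{i-1})$, and count the items that are at most $a_{i-1}$. Let $z$ be the total count. By Lemma 2.2, the counted items are below the target, and the items neither counted nor stored are above it. The target is thus the $(k-z)$th smallest stored item. The number stored is $O(L\gamma_*K)=O(L^{10}n^{1/\kappa})$.

Finally, if $\Delta<96L^6$, use the exact selector and note that $n^{1/\kappa}\le\sigma\Delta^{3/2}=O(L^9\sigma)$. ∎

### 2.3 Optimality of the selectors

The main result says that no selector improves on (2.7) by more than logarithmic factors in memory.

**Theorem 2.4.** *For all $n\ge2$, $p\ge1$ and $1\le\Delta\le n$,*

$$
c\,p^{-7/2}\,\sigma_p(n,\Delta)\ \le\ S^*(n,p,\Delta)\ \le\ C\,\big(1+\sigma_p(n,\Delta)\big)\log^{20}n .
$$

If $p\ge\log_2\log_2n$ then $\sigma\le2$. The theorem therefore determines $S^*$ up to a fixed power of $\log n$, uniformly in $p$ and $\Delta$.

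Before giving the proof we construct a hard input and state two lemmas about it. Since $S^*\ge1$, we may assume that $\sigma\ge6p^{7/2}$. Put

$$
t=\left\lfloor\frac{(n/(2\Delta))^{1/\kappa}}{3\sqrt{2\Delta}}\right\rfloor,\qquad \ell=\left\lfloor\frac n{10p\Delta}\right\rfloor .
$$

Because $\kappa\ge2$ and $n/\Delta\ge\sigma^2$, these satisfy

$$
t\ge\sigma\sqrt\Delta/12,\qquad \ell\ge n/(20p\Delta). \tag{2.8}
$$

**The tree.** Take a complete tree of height $p$, with leaves at height $0$, in which each internal node has $2t+1$ children indexed $-t,\dots,t$. A leaf owns $N_0=2\Delta-1$ *tokens*. A node of height $j\ge1$ owns $M_j$ tokens, and its subtree contains $N_j$ tokens, where

$$
M_j=(2tN_{j-1})^2,\qquad N_j=M_j+(2t+1)N_{j-1}.
$$

Each $N_j$ is odd, and $N_j\le9t^2N_{j-1}^2$. Since $2^p=\kappa/2+1$,

$$
N_p\le(3t)^\kappa(2\Delta)^{\kappa/2+1}\le n.
$$

Each token has two possible values, *low* and *high*, and all these values are distinct. They are ordered recursively. At an internal node, the low values of its own tokens come first. Then come all values in the subtrees of its children, in order of index, and then the high values of its own tokens. The order within a leaf is arbitrary.

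Add $n-N_p$ tokens with fixed values below and above all of these, so that the median of the tree has overall rank $\lceil n/2\rceil$. There are at most $2n$ possible values, and we identify them with integers in $\{1,\dots,2n\}$.

**The random set.** Values are chosen independently at different nodes. At a leaf, a single fair bit makes all its tokens low or all high. At a node $v$ of height $j\ge1$, the tokens toss independent fair coins, conditioned on the number of high tokens having the form

$$
M_j/2+\xi_vN_{j-1},\qquad \xi_v\in\{-t,\dots,t\}.
$$

The number of items in the subtree of $v$ that lie below the median of child $\xi_v$ is

$$
\Big(\frac{M_j}2-\xi_vN_{j-1}\Big)+(\xi_v+t)N_{j-1}+\frac{N_{j-1}-1}2=\frac{N_j-1}2 .
$$

So the two subtrees have the same median. Following the pointers $\xi_v$ from the root gives a path $V_p,\dots,V_0$. The correct outputs are exactly the items of the leaf $V_0$, and each of them reveals the bit of $V_0$.

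**The players.** Arrange the $n$ tokens uniformly at random, independently of their values. Conditionally on the set of items, the stream is then in uniformly random order. Divide it into consecutive segments $0,1,\dots,p$, where segments $1,\dots,p$ have $\ell$ positions each. Let $\mathcal R$ consist of:

- the arrangement of the tokens;
- for each internal node of height $j$, the values of its tokens outside segment $j$;
- the bit of every leaf that has a token outside segment $0$.

For an internal node $v$ of height $j$, let $D_v$ be the values of its tokens inside segment $j$. For a leaf, let $D_v$ be its bit. Given the arrangement, $\mathcal R$ reveals a separate function of each node's values. Hence the $D_v$ are independent given $\mathcal R$.

Player $j$ receives $\mathcal R$ and the $D_v$ at height $j$. This is enough to write out segment $j$. For a child $u$ of $v$, define

$$
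\mu_v(u)=P(\xi_v\text{ points to }u\mid\mathcal R),\qquad \mu_v^*=\max_u\mu_v(u).
$$

Fix $\mathcal R$. In the *game at a node $v$* of height $j$, players $0,\dots,j$ receive their data from the subtree of $v$. There are $j$ rounds. In each round the players write $S$ bits each on a common board, in the order $0,\dots,j$. A referee, who sees $\mathcal R$ and the board, then guesses the bit of the leaf reached from $v$. Let $\alpha(v)$ be the best success probability. The input distribution is fixed, so randomization does not increase it.

The first lemma removes one round and one level of the tree. The second shows that a pointer is hard to guess from the tokens outside its own segment.

**Lemma 2.5.** *For every internal node $v$,*

$$
\alpha(v)\le\sum_u\mu_v(u)\,\alpha(u)+\sqrt{pS\mu_v^*}.
$$

**Lemma 2.6.** *For every internal node $v$, $E\mu_v^*\le C\sqrt{p\Delta}/t$.*

**Proof of Theorem 2.4.** The upper bound follows from Theorem 2.3, since a word now has $O(\log n)$ bits.

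For the lower bound, take a selector with $S$ bits that succeeds with probability at least $2/3$. The players simulate it by writing its memory state on the board after each segment. Hence $E\alpha(V_p)\ge2/3$. Applying Lemma 2.5 at each height and averaging over $\mathcal R$ gives

$$
\frac23\le E\alpha(V_0)+\sum_{j=1}^pE\sqrt{pS\mu^*_{V_j}}. \tag{2.9}
$$

The node $V_j$ is determined by token values at heights above $j$. It is therefore independent of the arrangement and the values at height $j$, which together determine all the $\mu^*_v$ at that height. Lemma 2.6 and (2.8) now give $E\mu^*_{V_j}\le C\sqrt p/\sigma$.

Similarly, $V_0$ has a token outside segment $0$ with probability at most $2\Delta p\ell/n\le1/5$. If it has none, its bit is fair given $\mathcal R$, and $\alpha(V_0)=1/2$. So $E\alpha(V_0)\le3/5$.

By Jensen's inequality, (2.9) yields

$$
\frac1{15}\le p\sqrt{Cp^{3/2}S/\sigma},
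$$

that is, $S\ge c\,p^{-7/2}\sigma$. ∎

## 3. AN APPLICATION TO THE NUMBER OF PASSES

Often the memory is given and the number of passes is to be minimized. Let $p^*(n,S)$ be the least $p$ with $S^*(n,p,1)\le S$.

**Corollary 3.1.** *If $n$ is sufficiently large and $\log^{41}n\le S\le n$, then*

$$
\left|\,p^*(n,S)-\log_2\frac{\log n}{\log S}\,\right|\le2 .
$$

**Proof.** Let $x=\log n/\log S\ge1$. For $p=\lceil\log_2(x+1)\rceil$ we have $\kappa\ge2x$, so $n^{1/\kappa}\le\sqrt S$. The upper bound of Theorem 2.4 is then at most $S$, which shows that $p^*\le\log_2x+2$.

In particular $p^*=O(\log\log n)$, so the lower bound at $p=p^*$ gives $n^{1/\kappa}\le S^2$. Thus $2^{p^*+1}\ge x/2$. ∎

With memory $\log^An$, for any fixed $A\ge41$, the known order $\Theta(\log\log n)$ therefore sharpens to

$$
\log_2\log n-\log_2\log\log n+O(1).
$$

For polynomial memory the critical functions give the exact answer. If $S=n^\theta$ with

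$$
\frac1{2^{p+1}-2}<\theta<\frac1{2^p-2},\qquad p\ge2,
$$

then $p^*(n,S)=p$ for all large $n$.

Theorem 2.4 can also be solved for the accuracy. Since $\sigma=(n/\Delta^{\kappa+1})^{1/\kappa}$, the least rank error attainable in $p$ passes with memory $\log^An$ is $n^{1/(2^{p+1}-1)}$, up to a power of $\log n$. The case $p=1$ recovers the exponent of McGregor and Valiant (2012). Table 1 lists the first few exponents.

**Table 1.** Exponents of $n$ for random-order selection. The three middle columns concern memory for the exact median. The last concerns rank error with polylogarithmic memory.

| $p$ | Lower bound, Chakrabarti et al. (2016) | Upper bound, Munro and Paterson (1980) | Optimal memory | Optimal rank error |
|---|---|---|---|---|
| 1 | 1/2 | 1/2 | 1/2 | 1/3 |
| 2 | 1/10 | 1/4 | 1/6 | 1/7 |
| 3 | 1/34 | 1/6 | 1/14 | 1/15 |
| 4 | 1/98 | 1/8 | 1/30 | 1/31 |

## APPENDIX: PROOFS OF LEMMAS

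**Proof of Lemma 2.1.** The count $X=X(B,J)$ is hypergeometric, and its mean $\lambda$ differs from $|B||J|$ by at most $1$. Its moment generating function is at most that of the corresponding binomial variable (Hoeffding, 1963, Theorem 4). So Bernstein's inequality applies:

$$
P(|X-\lambda|>x)\le2\exp\Big(-\frac{x^2}{2\lambda+2x/3}\Big).
$$

For $x=\frac12\sqrt{L\max(\lambda,L)}$ the right side is at most $2e^{-L/10}\le2n^{-10}$. Both $X$ and $\lambda$ depend only on a range of positions and a range of ranks, and there are at most $n^4$ pairs of nonempty ranges. Outside an event of probability $2n^{-6}\le n^{-5}$, the left side of (2.1) is therefore always at most

$$
1+\tfrac12\sqrt{L(y+1)}\le\sqrt{Ly}. \qquad ∎
$$

**Proof of Lemma 2.2.** Write $g_i=\gamma w_i$. By (2.2) and $\gamma\ge\gamma_*$,

$$
r_ig_i\ge4q^2\gamma\ge4L^6,\qquad L^3\sqrt\gamma\le q\gamma. \tag{A.1}
$$

In particular $2L/g_{i+1}\le r_i$, so the collecting period of Step 1 fits inside its block. We establish the following claims in turn for $i=1,\dots,m$, assuming inductively that $\operatorname{rk}(a_{i-1})<k<\operatorname{rk}(b_{i-1})$.

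*Spacing.* Consecutive members of $P_i$ in $[a_{i-1},b_{i-1}]$ differ in rank by at most $g_i$.

For $i=1$ this holds because $g_1\ge n+1$. For $i>1$, a larger gap would contain more than $g_i/2$ items, all lying in $(a_{i-2},b_{i-2})$. The collecting period of block $i-1$ has length $2L/g_i$. By regularity one of these items arrived during it, and so belongs to $P_i$, a contradiction.

The intervals are nested, so each $v$ in Step 2 satisfies

$$
0\le\operatorname{rk}(v)-\operatorname{rk}(v_l)\le g_l\qquad(l\le i).
$$

*Counts.* By (2.1), (A.1) and $g_{l-1}\le2g_l$,

$$
\big|c_h(v)-c_h(v_h)-r_h(\operatorname{rk}(v)-\operatorname{rk}(v_h))\big|\le\sqrt{Lr_hg_h},
$$

$$
\big|c_l(v_l)-c_l(v_{l-1})-r_l(\operatorname{rk}(v_l)-\operatorname{rk}(v_{l-1}))\big|\le\sqrt{2Lr_lg_l}.
$$

Substitute these into (2.5). The rank differences telescope, because $v_i=v$. Using the monotonicity of $w_l/r_l$ and then (2.2),

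$$
\begin{aligned}
|\hat c_h(v)-c_h(v)|&\le r_h\sum_{l=h}^i\sqrt{2Lg_l/r_l}\\
&\le L\sqrt{2L\gamma\,r_hw_h}\ \le\ \min(1,w_h)\,L^2\sqrt\gamma .
\end{aligned}\tag{A.2}
$$

*Ranks.* We claim that

$$
|\hat R_i(v)-\operatorname{rk}(v)|\le\varepsilon_i. \tag{A.3}
$$

Let $J$ be the set of ranks of the items in $(a,v]$, so that $|J|\le12q\Gamma$. By (2.6), $\hat R_i(v)-\operatorname{rk}(v)=E_1+E_2+E_3$, where

$$
E_1=A_i+T_i-\operatorname{rk}(a),\qquad
E_2=\frac1{\tau_i}\sum_{h\le i}\big(\hat c_h(v)-c_h(v)\big),\qquad
E_3=\frac{X((0,\tau_i],J)-\tau_i|J|}{\tau_i}.
$$

The input bracket gives $|E_1|\le w_iL^3\sqrt\Gamma$.

By (A.2) and (A.1), $|E_2|\le q\gamma/\tau_i\le\gamma w_i$. The last inequality uses $\tau_i\ge r_i$ and $q\le1/4$ for an early block, and $\tau_i\ge1/2$ and $w_i\ge4q$ for a late one.

For an early block, (2.1) with $y=3\Gamma$ gives $|E_3|\le4w_i\sqrt{3L\Gamma}$. For a late block with $i<m$, the remaining time interval $(\tau_i,1]$ has length $r_i\ge q$. The numerator of $E_3$ then equals $r_i|J|-X((\tau_i,1],J)$, and (2.1) with $y=12r_i^2\Gamma$ gives $|E_3|\le w_i\sqrt{3L\Gamma}$. In both cases $|E_3|\le w_iL^3\sqrt\Gamma$, which proves (A.3) for $i<m$.

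For $i=m$ we have $E_1=E_3=0$ and $|E_2|\le q\gamma$, so (A.3) holds as well.

*Narrowing.* By (A.3), $\operatorname{rk}(a_i)<k<\operatorname{rk}(b_i)$, which continues the induction. The successor of $a_i$ in $P_i$ either is $b_{i-1}$ or has estimated rank at least $k-\varepsilon_i$. In both cases its true rank is at least $k-2\varepsilon_i$. Similarly, the predecessor of $b_i$ has rank at most $k+2\varepsilon_i$. The spacing bound gives

$$
\operatorname{rk}(b_i)-\operatorname{rk}(a_i)\le4\varepsilon_i+2g_i. \tag{A.4}
$$

*The output.* At $i=m$ the right side of (A.4) is $12q\gamma$, which proves (2.3). Summing (A.2) over $h>i$, with $w_h\le w_i$ and $m\le L$, proves (2.4) for the $T_i'$.

*Memory.* By (A.4) and (2.2), or by $g_1\ge n+1$ when $i=1$, the interval $(a_{i-1},b_{i-1})$ contains at most $16\gamma w_iK$ items of the stream. By regularity, at most $128LK$ of them arrive in the collecting period of block $i$. Since $r_iw_i\le1/4$, at most $8\gamma K$ arrive in the whole block.

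There are therefore $O(L^2K)$ pivots, each with at most $L$ counters. The block lengths are powers of $1/2$, so all estimates are rationals with $O(\log n)$ bits. ∎

**Proof of Lemma 2.5.** All probabilities are conditional on $\mathcal R$. Let $v$ have height $j$, and fix an optimal deterministic strategy for its game. Let $Y_u$ be all the data in the subtree of child $u$, and let $\Pi$ be the first-round messages of players $0,\dots,j-1$. These players speak before player $j$, so $D_v$ is independent of $(\Pi,(Y_u)_u)$. The $Y_u$ are independent, so their mutual informations with $\Pi$, in nats, satisfy

$$
\sum_uI(Y_u;\Pi)\le jS\log2\le pS. \tag{A.5}
$$

Condition on $\Pi=\pi$ and on a value of $D_v$ that points to $u$. The event $\Pi=\pi$ is an intersection of events, each depending on one player's input. The inputs of players $0,\dots,j-1$ therefore remain independent.

Define a strategy for the game at $u$ as follows. Each player holds a part of $Y_u$, and privately samples the rest of an input for the game at $v$ from its law given that part and $\Pi=\pi$. If that part is incompatible with $\pi$, the choice is arbitrary. The players then run rounds $2,\dots,j$ of the original strategy. Player $j$ is not needed: with $D_v$ fixed, everyone can compute that player's messages from the board.

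If $Y_u$ were drawn from its law given $\Pi=\pi$, then by the independence just noted this would reproduce the conditioned game exactly. Under the unconditioned law of $Y_u$, it succeeds with probability at most $\alpha(u)$. The conditioned success probability is thus at most $\alpha(u)$ plus the total variation distance between these two laws.

By Pinsker's and Jensen's inequalities, the mean of this distance over $\pi$ is at most $\sqrt{I(Y_u;\Pi)}$. Averaging over $D_v$, which is independent of $\Pi$,

$$
\alpha(v)\le\sum_u\mu_v(u)\alpha(u)+\sum_u\mu_v(u)\sqrt{I(Y_u;\Pi)}.
$$

By Jensen's inequality and (A.5), the last sum is at most $\sqrt{pS\mu_v^*}$. ∎

**Proof of Lemma 2.6.** Let $v$ have height $j$, and write $M=M_j$ and $N=N_{j-1}$. Let $\beta_d$ be the Binomial$(d,1/2)$ mass function. Stirling's formula gives $\max\beta_d\le C/\sqrt d$ for $d\ge1$, and $\beta_M(x)\ge c/\sqrt M$ for integers $x$ with $|x-M/2|\le\sqrt M/2$. Since $tN=\sqrt M/2$, the event on which the coins of $v$ are conditioned has probability

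$$
Z=\sum_{|i|\le t}\beta_M(M/2+iN)\ge ct/\sqrt M .
$$

Condition on an arrangement in which $d\ge1$ tokens of $v$ lie in segment $j$. If $y$ is a pattern of values for the other $M-d$ tokens, with $|y|$ of them high, then

$$
P(y,\ \xi_v=i)=2^{-(M-d)}\,\beta_d(M/2+iN-|y|)/Z .
$$

The conditional mean of $\mu_v^*$ is therefore

$$
\sum_y\max_iP(y,\ \xi_v=i)\le\frac{\max\beta_d}{Z}\le\frac Ct\sqrt{\frac Md}. \tag{A.6}
$$

The number $d$ is hypergeometric. Its mean $\bar d=M\ell/n$ is at least $M/(20p\Delta)$ by (2.8), and its variance is at most $\bar d$. When $d\ge\bar d/2$, the right side of (A.6) is at most $C\sqrt{p\Delta}/t$. By Chebyshev's inequality and $M\ge4t^2$,

$$
P(d<\bar d/2)\le\min\big(1,\ 20p\Delta/t^2\big)\le\sqrt{20p\Delta}/t .
$$

Since $\mu_v^*\le1$, adding the two contributions proves the lemma. ∎

## REFERENCES

Bartroff, J. (2006). Optimal multistage sampling in a boundary-crossing problem, *Sequential Analysis* 25; arXiv:1105.2322.

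Chakrabarti, A., Cormode, G. and McGregor, A. (2016). Robust lower bounds for communication and stream computation, *Theory of Computing* 12. Preliminary version in STOC 2008.

Chakrabarti, A., Jayram, T. S. and Pătraşcu, M. (2008). Tight lower bounds for selection in randomly ordered streams, *Proceedings of the ACM-SIAM Symposium on Discrete Algorithms*.

Guha, S. and McGregor, A. (2009). Stream order and order statistics: quantile estimation in random-order streams, *SIAM Journal on Computing* 38: 2044–2059.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables, *Journal of the American Statistical Association* 58: 13–30.

McGregor, A. and Valiant, P. (2012). The shifting sands algorithm, *Proceedings of the ACM-SIAM Symposium on Discrete Algorithms*.

Miltersen, P. B., Nisan, N., Safra, S. and Wigderson, A. (1998). On data structures and asymmetric communication complexity, *Journal of Computer and System Sciences* 57: 37–49.

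Munro, J. I. and Paterson, M. S. (1980). Selection and sorting with limited storage, *Theoretical Computer Science* 12: 315–323.

Sen, P. and Venkatesh, S. (2008). Lower bounds for predecessor searching in the cell probe model, *Journal of Computer and System Sciences* 74: 364–385.
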